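\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\Rp{\mathbb{R}_+}
\def\eps{\varepsilon}
\def\ptl{\partial}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\fF{\mathfrak{F}}
\def\fG{\mathfrak{G}}
\def\fS{\mathfrak{S}}
\def\fT{\mathfrak{T}}
\def\dO{\dot O}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[An $h$-principle for the 3D Prandtl system]{An $h$-Principle with Improved H\"older Exponents for the Three-dimensional Prandtl System}
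\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct weak solutions to the three-dimensional Prandtl system which are $C^\alpha$ in time and in the tangential variables and $C^\beta$ in the vertical variable, whenever $\alpha<1/6$, $\beta<1/2$ and $1/\alpha+2/\beta>11$. They approximate weakly any compactly supported incompressible perturbation of a smooth solution that respects the balance of momentum. Luo and Xin obtained such solutions for $\alpha<1/21$ and $\beta<1/10$, and for perturbations of zero tangential mean. We also show that the statement is false for $\alpha>1/3$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the Prandtl system
\begin{align}\label{eq:Prandtl}
\begin{cases}
\ptl_t u+(u\cdot\nabla_x)u+v\ptl_y u+\nabla_xP=\ptl_y^2u,\\
\nabla_x\cdot u+\ptl_yv=0,\\
u|_{t=0}=u_{\rm in},\quad (u,v)|_{y=0}=0,\quad \lim_{y\to+\infty}u=U,
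\end{cases}
\end{align}
for $t>0$, $x\in\T^2$ and $y>0$. The unknowns are the tangential velocity $u=(u^1,u^2)$ and the vertical velocity $v$. The outer flow $U(t,x)$ and the pressure $P(t,x)$ are given, and satisfy $\ptl_tU+(U\cdot\nabla_x)U+\nabla_xP=0$.

The system describes a slightly viscous fluid near a wall. It is locally well-posed for analytic data \cite{SC} and, in two dimensions, for monotone data \cite{OS}. In three dimensions the velocity may develop a component transverse to $U$, called a secondary flow. Liu, Wang and Yang proved well-posedness under a structural condition that excludes such flows \cite{LWYa}, and linear ill-posedness when the condition fails \cite{LWYb}.

Luo and Xin \cite{LX} produced secondary flows by convex integration. They showed that a compactly supported incompressible perturbation of a smooth solution is a weak limit of H\"older continuous weak solutions, provided that its tangential mean vanishes. Their exponents are $1/21-\eps$ in $(t,x)$ and $1/10-\eps$ in $y$, and we know of no later improvement. Related constructions are due to Tao and Zhang \cite{TZ} for the Boussinesq system with vertical viscosity, and to Boutros, Markfelder and Titi \cite{BMT} for the primitive and the two-dimensional Prandtl equations. The solutions in \cite{BMT} are generalised weak solutions, which are not required to be continuous. For the Euler equations the Onsager exponent $1/3$ has been reached in three dimensions \cite{Isett18,BDSV} and in two \cite{GR}. Those schemes make essential use of the free pressure, and have no viscous term to deal with.

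\begin{Definition}
A weak solution to \eqref{eq:Prandtl} is a pair $(u,v)$, continuous on $[0,\infty)\times\T^2\times[0,\infty)$, which takes the initial and boundary values and satisfies the equations, written in divergence form, in the sense of distributions.
\end{Definition}

We measure regularity by
\[
[f]_{\alpha,\beta}=\sup\frac{|f(t,x,y)-f(t',x',y')|}{|t-t'|^\alpha+|x-x'|^\alpha+|y-y'|^\beta}.
\]
We write $\av f$ for the average of $f$ over $x\in\T^2$, and $\supp_{t,y}f$ for the projection of its support to the $(t,y)$-plane.

\begin{Theorem}\label{Thm:main}
Let
\begin{equation}\label{range}
0<\alpha<\frac16,\qquad 0<\beta<\frac12,\qquad \frac1\alpha+\frac2\beta>11.
\end{equation}
Let $\cO$ be an open set with compact closure in $\Rp\times\Rp$, and let $(u_C,v_C)$ be a classical solution to \eqref{eq:Prandtl} which is smooth for $(t,y)$ near $\overline\cO$. Suppose that $(\underline u-u_C,\underline v-v_C)$ is smooth, that $\nabla_x\cdot\underline u+\ptl_y\underline v=0$, and that
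\begin{equation}\label{hyp:M}
\supp_{t,y}(\underline u-u_C,\underline v-v_C,M)\subset\cO,\qquad M(t,y):=\int_0^y\ptl_t\av{\underline u-u_C}\,dy'.
\end{equation}
Then there are weak solutions $(u_k,v_k)$ to \eqref{eq:Prandtl} such that
\[
[u_k-\underline u]_{\alpha,\beta}<\infty,\qquad v_k-\underline v\in C^1,\qquad \supp_{t,y}(u_k-\underline u,v_k-\underline v)\subset\cO,
\]
and $(u_k-\underline u,v_k-\underline v)\rightharpoonup0$ weakly-$*$ in $L^\infty$.
\end{Theorem}

The range \eqref{range} contains $(\frac16-\eps,\frac25-\eps)$ and $(\frac17-\eps,\frac12-\eps)$.

\begin{Remark}
In \cite{LX} it is assumed that $\av{\underline u-u_C}=0$, so that $M=0$. Thus Theorem \ref{Thm:main} contains \cite[Theorem 1]{LX}. The condition on $M$ cannot be dropped. Indeed, averaging the equation in $x$ and integrating in $y$ gives
\[
\int_0^y\ptl_t\av{u_k-u_C}\,dy'=\ptl_y\av{u_k-u_C}-\av{v_ku_k-v_Cu_C},
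\]
so the conclusion of the theorem forces $M=0$ outside $\overline\cO$.
\end{Remark}

Let $U$ be a constant multiple of $e_1=(1,0)$ and let $P=0$. By a shear flow we mean a classical solution $(u_S(t,y),0)$ with $u_S$ parallel to $e_1$.

\begin{Corollary}\label{Cor:shear}
Assume \eqref{range}. For every shear flow there are infinitely many weak solutions $(u,0)$ with the same data such that $[u-u_S]_{\alpha,\beta}<\infty$, the difference $u-u_S$ has compact support in $\Rp\times\T^2\times\Rp$, and $u^2\not\equiv0$.
\end{Corollary}

For $u_S=0$ we may extend such a field $(u,0)$ periodically in $y$. It then solves the three-dimensional Euler equations with vertical viscosity and constant pressure, so \cite[Theorem 2]{LX} also holds in the range \eqref{range}.

In the other direction, the commutator estimate of Constantin, E and Titi \cite{CET} rules out these secondary flows above the Onsager exponent. No vertical regularity is needed.

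\begin{Theorem}\label{Thm:rigid}
Let $\ptl_{x_2}P=0$, and let $(u,v)$ be a weak solution to \eqref{eq:Prandtl} such that $u^2$ has compact support in $\Rp\times\T^2\times\Rp$. If $u$ is $C^\alpha$ in $x$, locally uniformly in $(t,y)$, for some $\alpha>1/3$, then $u^2\equiv0$. Consequently Theorem \ref{Thm:main} is false for $\alpha>1/3$, whatever the value of $\beta$.
\end{Theorem}

\begin{Remark}
We do not claim that \eqref{range} is optimal. In particular, the cases $1/6\le\alpha\le1/3$ remain open.
\end{Remark}

We comment on the proof and on its debts to earlier work. As in \cite{LX,TZ}, the phases of our waves do not depend on $y$. The partition of unity in velocity space comes from De Lellis and Sz\'ekelyhidi \cite{DS}, the use of parallel waves from \cite{IV,LX}, and the expansion for the divergence equation from Isett \cite{Isett17}. Two further devices give the better exponents.

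The first reduces an arbitrary stress to one of rank one, with variable direction, at an arbitrarily small cost in frequency. It adapts K\"all\'en's absorption of errors \cite{Kallen}, and the idea of Cao, Hirsch and Inauen \cite{CHI1,CHI2} of passing the errors of one oscillation on to the next. By itself it leads to the exponents $1/7$ and $1/3$.

The second device is, to our knowledge, new. We keep the corrected flow only at a discrete set of heights and interpolate in between. As in the gluing in time of \cite{Isett18,BDSV}, this creates a stress proportional to $\omega\otimes\omega$, where $\omega$ is the difference of two neighbouring flows. The point is that the vertical shear of the interpolated flow is also parallel to $\omega$. Hence the waves that cancel this stress are not tilted by the shear, and their vertical frequency stays low.

Section \ref{sec:outline} states the iteration lemma. The corrections are built in Section \ref{sec:corrections}, and the lemma is proved in Section \ref{sec:estimates}. The theorems are deduced in Section \ref{sec:proofs}.

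\subsection*{Notations}
We set $\Rp=(0,\infty)$, $\T^2=(\R/2\pi\Z)^2$ and $k^\perp=(-k_2,k_1)$. From now on $\nabla=(\ptl_1,\ptl_2)$, $\nabla^\perp$, $\dv$ and $\Delta$ act in $x$ only. A smooth field $w(t,x,y)\in\R^2$ is \emph{planar} if $\dv w=0$ and $\av w=0$. All stresses are symmetric $2\times2$ matrices. The closed $d$-neighbourhood of a set $\Omega$ in the $(t,y)$-plane is $N(\Omega;d)$.

Let $\Delta^{-1}f$ be the solution of $\Delta g=f-\av f$ with $\av g=0$, and let $\cD=\nabla\Delta^{-1}$ act componentwise. Integration by parts gives
\begin{equation}\label{ibp}
\av{fw}=(-1)^j\av{\nabla^jf\cdot\cD^jw}\qquad\text{if }\av w=0.
\end{equation}
For a vector field $f$, the stress $\cR f=\cD f+(\cD f)^T-(\tr\cD f)\,\mathrm{Id}$ satisfies $\dv\cR f=f-\av f$. Finally,
\[
\cE(u)=\ptl_tu+\dv(u\otimes u),\qquad \cN(u,v)=\cE(u)+\ptl_y(vu)-\ptl_y^2u.
\]

\section{Brief Outline and the Main Iteration Lemma}\label{sec:outline}

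\subsection{Outline of the scheme}
Nothing will be changed outside $\cO$. We may therefore replace $u_C,v_C$ by functions in $C_c^\infty(\R\times\T^2\times\R)$ that agree with them near $\overline\cO$, and work with the approximate system
\begin{equation}\label{eq:approx}
\begin{cases}
\cN(u,v)-\cN(u_C,v_C)=\dv R+\ptl_yY,\\
\dv(u-u_C)+\ptl_y(v-v_C)=0
\end{cases}
\end{equation}
on $\R\times\T^2\times\R$. Here $R$ is a stress and $Y=Y(t,y)\in\R^2$. Solutions to \eqref{eq:approx} are always smooth. Their \emph{support} is the set $\supp_{t,y}(u-u_C,v-v_C,R,Y)$, which is always compact.

Suppose that $R$ has size $a^2$, and that $u$ varies by at most $a$ over a time $\tau$ along the flow, over a tangential distance $a\tau$, and over a vertical distance $h$. Let $\theta$ be small. Up to arbitrarily small powers of $\theta$, our two devices act on these scales as follows:
\begin{align*}
\text{Lemma \ref{Lem:general}:}\quad&(a^2,\tau,h)\mapsto(\theta a^2,\theta^2\tau,\theta^{3/2}h),\\
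\text{Lemma \ref{Lem:interp}:}\quad&(a^2,\tau,h)\mapsto(\theta a^2,\theta^4\tau,\theta^{1/2}h).
\end{align*}
One step of the iteration applies Lemma \ref{Lem:general} with $\theta^r$ in place of $\theta$, and then Lemma \ref{Lem:interp} $n$ times. The hypothesis of Lemma \ref{Lem:interp} requires $r>n$. The viscosity is a small error as long as $\tau\ll h^2$, and this requires $r\le3n$.

\subsection{The main iteration lemma}
Fix integers $r,n$ with $1\le n<r\le3n$, and set
\[
\mu=\frac{r+n}{4r+8n}\le\frac15,\qquad \nu=\frac{3r+n}{4r+8n}\in\Big(\frac13,\frac12\Big].
\]
Fix also $0<\eps\le(20r+40n)^{-1}$, and let $b=1+\eps/2$.

A \emph{frame} $\fF=(u;\tau,\ell,h)$ consists of a smooth field $u$ and three positive numbers. To each point $z=(t,x,y)$ it assigns the four commuting vector fields with constant coefficients
\[
X_z=\big(\tau(\ptl_t+u(z)\cdot\nabla),\ \ell\ptl_1,\ \ell\ptl_2,\ h\ptl_y\big).
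\]
We put
\[
|f|_{\fF,N}=\sup_z\max_{|\gamma|=N}|(X_z^\gamma f)(z)|.
\]
The following is a variant of the frequency-energy levels of \cite{Isett17,LX}. It involves an integer $L$, which is fixed in Lemma \ref{Lem:iter}.

\begin{Definition}
Given $\lambda\ge1$ and $a>0$, let
\begin{equation}\label{scales}
\tau=\lambda^{-1-(4n+7)\eps},\qquad\ell=a\tau,\qquad h=\lambda^{-\nu-5\eps}.
\end{equation}
A solution to \eqref{eq:approx} has \emph{level} $(\lambda,a)$ if $|u|\le h^{-1}$ and, with $\fF=(u;\tau,\ell,h)$,
\begin{gather*}
|u|_{\fF,N}\le a\qquad(1\le N\le L),\\
|v|_{\fF,N}\le h^{-1},\qquad|R|_{\fF,N}\le a^2,\qquad|Y|_{\fF,N}\le\lambda^{-20}\qquad(0\le N\le L).
\end{gather*}
\end{Definition}

\begin{Lemma}\label{Lem:iter}
There is $L=L(r,n,\eps)$, and for each $a_0\ge1$ there are $C$ and $\lambda_*$, with the following property. Let $\lambda\ge\lambda_*$ and $\lambda^{-1/5}\le a\le a_0$. Let $(u,v,R,Y)$ solve \eqref{eq:approx} with level $(\lambda,a)$ and support $\Omega$. Then there is a solution $(u_+,v_+,R_+,Y_+)$ with support in $N(\Omega;Ch)$ and level
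\[
(\lambda_+,a_+)=\big(\lambda^b,\ \lambda^{(1-b)(\mu-\eps)}a\big).
\]
Moreover, there is a planar field $W$ such that
\begin{gather}
\|u_+-u-W\|_{C^1}+\|v_+-v\|_{C^1}\le\lambda^{-10},\qquad |W|\le Ca,\qquad|\cD W|\le Ca\ell,\label{inc1}\\
|\ptl_tW|+|\nabla W|\le C(1+\|u\|_{C^0})\,a/\ell_+,\qquad|\ptl_yW|\le Ca/h_+,\label{inc2}
\end{gather}
where $\tau_+,\ell_+,h_+$ are the scales \eqref{scales} of the new level. If $v_C$, $v$ and $Y$ vanish, then so do $v_+$ and $Y_+$.
\end{Lemma}

\section{The Corrections}\label{sec:corrections}

\subsection{Preliminaries}
In this section and the next, $\lambda$ is large and
\[
\theta=\lambda^{(1-b)/(2r+4n)},\qquad\kappa=\lambda^{(1-b)\eps},\qquad\text{so that }\theta\le\kappa.
\]
The letter $\vartheta$ stands for $\theta$ or $\theta^r$. Implicit constants are independent of $\lambda$. All frames considered have $\lambda^{-2}\le\tau,\ell,h\le1$ and $\lambda^{-2}\le\ell/\tau\lesssim1$.

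We write $f=O_\fF(A)$ if $|f|_{\fF,N}\le C_NA$ for $N\ge0$, and $f=\dO_\fF(A)$ if this holds for $N\ge1$. If $A$ is a positive function, then $f=O_\fF(A)$ means $f/A=O_\fF(1)$. We call $f$ \emph{negligible} in $\fF$ if $f=O_\fF(\lambda^{-40})$.

Statements in this notation have the following quantitative meaning: \emph{for every $N_1$, the conclusions for $N\le N_1$ follow from the hypotheses for $N\le N_1+N_0$, where $N_0$ does not depend on $N_1$.} This is so because each construction below involves a number of differentiations that depends only on $r,n,\eps$ and, for a bound on $\cD^j$, on $j$.

These classes obey the product and chain rules, and $\nabla$ and $\ptl_y$ cost factors $\ell^{-1}$ and $h^{-1}$. We say that $\fF'=(u';\tau',\ell',h')$ \emph{refines} $\fF$ by the factor $\delta\le1$ if
\begin{equation}\label{refine}
\frac{\tau'}\tau+\frac{\ell'}\ell+\frac{h'}h+\frac{\tau'\|u'-u\|_{C^0}}\ell\lesssim\delta.
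\end{equation}
If no factor is mentioned, then $\delta=1$. Under \eqref{refine} the fields $X_z'$ are linear combinations of the $X_z$ with coefficients $\lesssim\delta$. Hence $O_\fF(A)\subset O_{\fF'}(A)$ and $\dO_\fF(A)\subset\dO_{\fF'}(\delta A)$.

A frame is \emph{admissible} if $u=\dO_\fF(\ell/\tau)$. Write $D_t=\ptl_t+u\cdot\nabla$. The next lemma is proved in Appendix \ref{sec:app}.

\begin{Lemma}\label{Lem:transport}
If $\fF$ is admissible and $f=O_\fF(A)$, then $D_tf=O_\fF(A/\tau)$, and $\av f$ and $\cD f$ are $O_\fF(A)$.
\end{Lemma}

A \emph{wave sum of frequency $\Lambda$} is a real function $f=\sum_If_Ie^{i\phi_I}$, where the supports of the amplitudes $f_I$ have bounded overlap and
\[
\phi_I=k_I\cdot x-c_It,\qquad k_I\in\Z^2,\quad c_I\in\R,\quad \Lambda\lesssim|k_I|\lesssim\Lambda.
\]

\begin{Lemma}\label{Lem:waves}
Let $f$ be a wave sum with $f_I=O_\fF(A)$ and $\Lambda\ell\gtrsim\kappa^{-1}$, where $\lambda^{-10}\le A\le\lambda^{10}$. Let $\fF'$ be an admissible frame refining $\fF$, such that $e^{i\phi_I}=O_{\fF'}(1)$ on $\supp f_I$. Then:
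\begin{enumerate}
\item[(i)] $\av f$ is negligible in $\fF'$, and $\cD^jf=O_{\fF'}(A\Lambda^{-j})$ for each $j\ge0$.
\item[(ii)] If $f$ is a vector field, then $f=\dv\sum_IT_Ie^{i\phi_I}+F$ with $F$ negligible in $\fF'$. The stress $T_I$ is obtained from $f_I$ by a linear differential operator in $x$ with constant coefficients, and
\[
T_I=O_\fF(A/\Lambda),\qquad k_I^\perp\cdot T_Ik_I^\perp=0.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
For a vector $g$, put $Q_kg=|k|^{-2}(g\otimes k+k\otimes g)-|k|^{-4}(g\cdot k)\,k\otimes k$. Then $(Q_kg)k=g$ and $k^\perp\cdot(Q_kg)k^\perp=0$. For $\phi=k\cdot x-ct$ we have
\begin{align}
ge^{i\phi}&=\Delta\big(-|k|^{-2}ge^{i\phi}\big)+|k|^{-2}(2ik\cdot\nabla g+\Delta g)e^{i\phi},\label{exp1}\\
ge^{i\phi}&=\dv\big(-i(Q_kg)e^{i\phi}\big)+i(\dv Q_kg)e^{i\phi}.\label{exp2}
\end{align}
In both identities the last amplitude gains a factor $(\Lambda\ell)^{-1}\lesssim\kappa$ over $g$. A fixed number of iterations thus makes the remainder smaller than any prescribed power of $\lambda$. Iterating \eqref{exp2} proves (ii).

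Iterating \eqref{exp1} gives $f=\Delta g+F$, where $F$ is such a remainder and $g$ is a wave sum with amplitudes $O_\fF(A\Lambda^{-2})$. Thus $\av f=\av F$ and $\cD f=\nabla g+\cD F$. Here $\nabla g$ is a wave sum with amplitudes $O_\fF(A/\Lambda)$, so (i) follows from Lemma \ref{Lem:transport} by induction on $j$.
\end{proof}

The rest of this section involves only the operator $\cE$, and $y$ is a parameter. For planar $w$ we shall use
\begin{equation}\label{expand}
\cE(u+w)-\cE(u)=\big(D_tw+w\cdot\nabla u+w\dv u\big)+\dv(w\otimes w).
\end{equation}

\subsection{Corrections for a stress of rank one}
In the next lemma the velocity varies by only $\vartheta a$ on the scales of the frame, with one exception: it may vary by $a$ in $y$, provided that it does so in the direction of the stress.

\begin{Lemma}\label{Lem:rankone}
Let $\fF=(u;\tau,\ell,h)$ and $a=\ell/\tau$. Suppose that $u=p+s\omega$, where
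\[
p,\omega=\dO_\fF(\vartheta a),\qquad|\omega|\lesssim a,
\]
and that $s=s(y)$ and $\sigma=\sigma(y)$ are scalar functions of class $O_\fF(1)$. Then there is a planar field $w$ with
\[
\cE(u+w)-\cE(u)=\dv(\sigma^2\omega\otimes\omega+E)+F,
\]
such that the frames
\[
\fF'=(u+w;\vartheta\tau,\vartheta\ell,h),\qquad\fF''=(u+w;\vartheta\tau,\vartheta^{3/2}\ell,\vartheta^{1/2}h)
\]
are admissible, $F$ is negligible in $\fF'$, and
\[
\cD^jw=O_{\fF'}\big(a(\vartheta\ell)^j\big)\quad(j\ge0),\qquad E=O_{\fF'}(\vartheta a^2).
\]
Moreover $|\av{w\otimes w-\sigma^2\omega\otimes\omega}|\lesssim\vartheta a^2$ and $\supp_{t,y}(w,E)\subset\supp_{t,y}(\sigma\omega)$. The same holds if $y$ is restricted to an interval.
\end{Lemma}

\begin{proof}
The hypotheses imply that $\fF$ is admissible. Take $\chi\in C_c^\infty((-1,1)^4)$ with $\sum_{I\in\Z^4}\chi^2(\cdot-I)=1$. For $I=(I_1,I_2)\in\Z^2\times\Z^2$ put
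\[
(p_I,\omega_I)=\vartheta aI,\qquad\chi_I=\chi\Big(\frac{(p,\omega)}{\vartheta a}-I\Big).
\]
Then $\chi_I=O_\fF(1)$, and $p-p_I$ and $\omega-\omega_I$ are $O_\fF(\vartheta a)$ on $\supp\chi_I$. Only indices with $|I_2|\lesssim\vartheta^{-1}$ occur. Let $\Lambda=C(\vartheta\ell)^{-1}$, with $C$ so large that $|I_2|\le\Lambda/4$ for these indices.

Number the classes of $\Z^4$ modulo $2$ by $c(I)\in\{1,\dots,16\}$. For $I_2\ne0$, choose an integer multiple $k_I$ of $I_2^\perp$ with $\big||k_I|-c(I)\Lambda\big|\le\Lambda/4$. If $I\ne I'$ and the supports of $\chi_I$ and $\chi_{I'}$ meet, then $c(I)\neq c(I')$ and $|\omega_I-\omega_{I'}|\lesssim\vartheta a$. Since $k_I\cdot\omega_I=0$, it follows that
\begin{equation}\label{neigh}
|k_I\pm k_{I'}|\ge\Lambda/2,\qquad|k_I\cdot\omega_{I'}|\lesssim\Lambda\vartheta a\lesssim\tau^{-1}.
\end{equation}
Write $\omega_I=d_Ik_I^\perp$, so that $|d_I|\lesssim a/\Lambda$. Let $\phi_I=k_I\cdot(x-p_It)$, and define
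\[
w=\sqrt2\sum_{I_2\ne0}\nabla^\perp(d_I\sigma\chi_I\sin\phi_I)=w_o+w_c,\qquad w_o=\sqrt2\,\sigma\sum_{I_2\ne0}\chi_I\omega_I\cos\phi_I.
\]
The wave sums $w_o$ and $w_c$ have amplitudes $O_\fF(a)$ and $O_\fF(\vartheta a)$ respectively. Using $k_I\cdot\omega_I=0$ again, we find on $\supp\chi_I$ that
\begin{equation}\label{phase}
D_t\phi_I=k_I\cdot(p-p_I)+s\,k_I\cdot(\omega-\omega_I)=O_\fF(\tau^{-1}).
\end{equation}
By \eqref{neigh}, also $|k_I\cdot w|\lesssim\tau^{-1}$ there. Hence $e^{i\phi_I}=O_\fG(1)$ on $\supp\chi_I$, where $\fG=(u+w;\tau,\vartheta\ell,h)$. As $\fG$ refines $\fF$, we obtain $u+w=\dO_\fG(a)$. Now $\fF'$ refines $\fG$, and $\fF''$ refines $\fG$ by the factor $\vartheta^{1/2}$. So both frames are admissible, and Lemma \ref{Lem:waves}(i) gives the bounds on $\cD^jw$.

By \eqref{phase}, the first bracket in \eqref{expand} is a wave sum with amplitudes $O_\fF(a/\tau)$. Next,
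\[
w_o\otimes w_o=\sigma^2\sum_I\chi_I^2\,\omega_I\otimes\omega_I+Q,
\]
where $Q$ is a wave sum of frequency $\Lambda$. Its terms are constant multiples of $\sigma^2\chi_I\chi_{I'}\,\omega_I\otimes\omega_{I'}\,e^{i(\pm\phi_I\pm\phi_{I'})}$. Thus
\[
w\otimes w=\sigma^2\omega\otimes\omega+Q+O_{\fF'}(\vartheta a^2),
\]
and $\av Q$ is negligible. By \eqref{neigh}, the wave sum $\dv Q$ has amplitudes $O_\fF(a/\tau)$. We apply Lemma \ref{Lem:waves}(ii) to $\dv Q$ and to the first bracket in \eqref{expand}. The resulting stress has size $a/(\tau\Lambda)\lesssim\vartheta a^2$, as required.

Finally, $\chi_I=0$ for $I_2\ne0$ wherever $\omega=0$. This gives the assertion on supports.
\end{proof}

\subsection{Corrections for a general stress}

\begin{Lemma}\label{Lem:general}
Let $\fF=(u;\tau,\ell,h)$ be admissible, with $\tau\le h$ and $a=\ell/\tau$. Let $R=O_\fF(a^2)$, with $\supp_{t,y}R$ contained in a compact set $\Omega$. Then there are a planar field $w$ and a stress $S$ with
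\[
\cE(u+w)-\cE(u)=\dv(S-R)+F,
\]
such that the frames
\begin{align*}
\fF'&=(u+w;\ \vartheta^2\kappa^4\tau,\ \vartheta^2\kappa^4\ell,\ \vartheta\kappa^4h),\\
\fF''&=(u+w;\ \vartheta^2\kappa^4\tau,\ \vartheta^{5/2}\kappa^4\ell,\ \vartheta^{3/2}\kappa^4h)
\end{align*}
are admissible, $F$ is negligible in $\fF'$, and
\[
\cD^jw=O_{\fF'}\big(a(\kappa\ell)^j\big)\quad(j\ge0),\qquad S=O_{\fF'}(\vartheta a^2).
\]
Moreover $\av{w\otimes w}\ge\frac12a^2\,\mathrm{Id}$ on $\Omega$, and $\supp_{t,y}(w,S)\subset N(\Omega;h)$.
\end{Lemma}

\begin{proof}
Multiplying $a$ and dividing $\tau$ by a large constant does not change the classes. So we may assume that $|R|\le a^2/10$ in the operator norm. We measure $t,x,y,u$ in the units $\tau,\ell,h,a$, so that $\fF=(u;1,1,1)$.

Choose cutoffs $\zeta_0,\zeta_1,\zeta_2$ of $(t,y)$, of class $O_\fF(1)$, with values in $[0,1]$ and supported in the neighbourhood of $\Omega$ named in the statement. We require $\zeta_0=1$ on $\Omega$ and $\zeta_{i+1}=1$ near $\supp\zeta_i$.

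We use two frames with velocity $u$ in which $x_1$ and $x_2$ have different scales:
\[
\fS=(u;\kappa^2,(\kappa^3,\kappa^2),\kappa^2),\qquad\fT=(u;\kappa^2,(\kappa^4,\kappa^2),\kappa^2).
\]
Since $u=\dO_\fS(\kappa^2)$, the identity $D_t=(\ptl_t+u(z)\cdot\nabla)+(u-u(z))\cdot\nabla$ shows that $D_t$ maps $O_\fS(A)$ to $O_\fS(\kappa^{-2}A)$. Lemma \ref{Lem:waves} and its proof apply to $\fS$, with $\kappa^3$ in place of $\ell$. The weight
\[
m(t,y)=\vartheta^{1-\zeta_0(t,y)}\in[\vartheta,1]
\]
satisfies $m^{-1}|X_z^\gamma m|\lesssim1$ in both frames, because $\kappa^2|\log\vartheta|\lesssim1$. As $m=1$ on $\Omega$, we have $R=O_\fT(m^2)$.

\smallskip
\emph{Step 1. A filter.} Let $\cP$ be convolution in $x_1$ with an even nonnegative mollifier of width $\kappa^3$. It maps $O_\fT(A)$ to $O_\fS(A)$. To see this, put the $x_1$-derivatives on the kernel and the others on the function. The velocity $u$ varies by $O(\kappa^3)$ over the support of the kernel, so the frozen time derivatives at two such points differ by $O(\kappa^5)\cdot\nabla$, which is controlled in $\fT$.

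The difference between the Dirac mass and the mollifier has vanishing moments of orders $0$ and $1$. Hence
\begin{equation}\label{filter}
g-\cP g=\ptl_1^2(K*g),\qquad\|K\|_{L^1}\lesssim\kappa^6,\quad\|K'\|_{L^1}\lesssim\kappa^3,
\end{equation}
for a kernel $K(x_1)$ supported in $|x_1|\le\kappa^3$.

\smallskip
\emph{Step 2. A wave in the direction $e_2$.} Let $g=O_\fT(1)$ be a scalar function with $|g|\le1/2$, and put
\[
B=\zeta_1m\sqrt{1+\cP g}=O_\fS(m).
\]
Take $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\chi^2(\cdot-j)=1$, and let $\chi_j=\chi(\kappa^{-2}u^1-j)=O_\fS(1)$. Choose $\Lambda\in[\kappa^{-4},2\kappa^{-4}]$ so that $e^{i\Lambda x_1}$ is periodic on the rescaled torus. Let $\Lambda_j=\Lambda$ for even $j$ and $\Lambda_j=2\Lambda$ for odd $j$, and let $\phi_j=\Lambda_j(x_1-j\kappa^2t)$. On $\supp\chi_j$ we have $D_t\phi_j=O_\fS(\kappa^{-2})$ and $e^{i\phi_j}=O_\fT(1)$. Define
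\[
w_1=\sqrt2\sum_j\nabla^\perp\big(\Lambda_j^{-1}B\chi_j\sin\phi_j\big)=\sqrt2\,B\sum_j\chi_j\cos\phi_j\,e_2+O_\fT(\kappa m).
\]
The frame $\fF^\flat=(u+w_1;\kappa^4,\kappa^4,\kappa^4)$ refines $\fT$ and is admissible. We have
\[
w_1\otimes w_1=(B^2+Q)\,e_2\otimes e_2+O_\fT(\kappa m^2),
\]
where $Q$ is a wave sum of frequency $\Lambda$ with amplitudes $O_\fS(m^2)$.

The first bracket in \eqref{expand} and the term $\dv(Qe_2\otimes e_2)=\ptl_2Q\,e_2$ are wave sums with amplitudes $O_\fS(\kappa^{-2}m)$. All their wave vectors are parallel to $e_1$. By Lemma \ref{Lem:waves}(ii), their sum is, up to a negligible term, the divergence of a stress of class $O_\fT(\kappa^2m)$ whose $(2,2)$ entry vanishes.

By \eqref{filter}, $B^2=\zeta_1^2m^2(1+g)-\ptl_1^2\Phi$ with $\Phi=\zeta_1^2m^2K*g$. Furthermore,
\[
\dv(-\ptl_1^2\Phi\,e_2\otimes e_2)=\dv\begin{pmatrix}\ptl_2^2\Phi&-\ptl_1\ptl_2\Phi\\-\ptl_1\ptl_2\Phi&0\end{pmatrix}.
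\]
The last matrix is $O_\fT(\kappa m^2)$ by \eqref{filter}, since $\ptl_2$ costs only $\kappa^{-2}$. The function $\zeta_1^2m^2$ does not depend on $x$. Altogether,
\begin{equation}\label{first}
\cE(u+w_1)-\cE(u)=\dv\big(\zeta_1^2m^2g\,e_2\otimes e_2+T[g]\big)+F_1,
\end{equation}
where $F_1$ is negligible in $\fF^\flat$, $\supp_{t,y}T[g]\subset\supp\zeta_1$, and
\begin{equation}\label{Tg}
T[g]=O_\fT(\kappa m),\qquad T_{22}[g]=O_\fT(\kappa m^2).
\end{equation}
Each term of $T[g]$ is linear in $g$, or linear or quadratic in $B$ and its derivatives. So if $g'$ is another such function and $g-g'=O_\fT(\delta)$, then $T[g]-T[g']$ satisfies \eqref{Tg} with an extra factor $\delta$.

\smallskip
\emph{Step 3. The choice of $g$.} Put $V=R+T[g]$ and
\[
\omega=\frac{\zeta_2}{\sqrt{1-V_{11}}}\,(1-V_{11},\,-V_{12}),\qquad
\Gamma(g)=-\frac1{m^2}\Big(V_{22}+\frac{V_{12}^2}{1-V_{11}}\Big).
\]
Since $\zeta_2=1$ on the support of $V$,
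\begin{equation}\label{algebra}
V+\zeta_1^2m^2g\,e_2\otimes e_2+\omega\otimes\omega=\zeta_2^2\,e_1\otimes e_1+E_1,
\end{equation}
where $E_1=m^2(\zeta_1^2g-\Gamma(g))\,e_2\otimes e_2$.

By \eqref{Tg} and $|R|\le1/10$, we have $\Gamma(g)=O_\fT(1)$ and $|\Gamma(g)|\le1/2$ for large $\lambda$. Likewise, $g-g'=O_\fT(\delta)$ implies $\Gamma(g)-\Gamma(g')=O_\fT(\kappa\delta)$. The iterates $g_0=0$, $g_{i+1}=\Gamma(g_i)$ therefore satisfy $g_{i+1}-g_i=O_\fT(\kappa^i)$. We take $g=g_i$, where $i=i(r,n,\eps)$ is such that $\kappa^i\le\vartheta$.

As $m=\vartheta$ on the support of $1-\zeta_1^2$, we get $E_1=O_\fT(\vartheta)$. Also $\omega=O_\fT(1)$. By \eqref{first} and \eqref{algebra},
\[
\cE(u+w_1)-\cE(u)=\dv(E_1-\omega\otimes\omega-R)+F_1.
\]

\smallskip
\emph{Step 4. The second wave.} The frame $(u+w_1;\vartheta\kappa^4,\vartheta\kappa^4,\vartheta\kappa^4)$ refines $\fF^\flat$ by the factor $\vartheta$. So Lemma \ref{Lem:rankone} applies in it, with $p=u+w_1$, $s=0$ and $\sigma=1$. Call the resulting field and stress $w_2$ and $E_2$, and set $w=w_1+w_2$ and $S=E_1+E_2$.

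The two frames given by Lemma \ref{Lem:rankone} are the stated $\fF'$ and $\fF''$, and they refine $\fF^\flat$. Lemma \ref{Lem:waves}(i) gives $\cD^jw_1=O_{\fF^\flat}(\kappa^{4j})$. This proves everything except the lower bound on $\av{w\otimes w}$.

By \eqref{ibp}, $|\av{w_1\otimes w_2}|\lesssim\|\nabla w_1\|_{C^0}\|\cD w_2\|_{C^0}\lesssim\vartheta^2$. On $\Omega$ we have $\av{B^2}=1+\av g$. So by \eqref{algebra},
\[
\av{w\otimes w}=\av{(1+g)\,e_2\otimes e_2+\omega\otimes\omega}+O(\kappa)=\mathrm{Id}-\av R+O(\kappa)\ge\tfrac12\mathrm{Id}
\]
on $\Omega$.
\end{proof}

\subsection{Interpolation in the vertical variable}
Let $u$, $R$, $\fF=(u;\tau,\ell,h)$ and $a$ be as in Lemma \ref{Lem:general}. Let $\tau'\le\tau$, $\tau'\le h'\le h$ and $a'=\ell'/\tau'\le a$. A \emph{reduction of $R$ with scales $(\tau',\ell',h')$} consists of a planar field $W$ and a stress $S$, both compactly supported, such that $\fG=(u+W;\tau',\ell',h')$ is admissible and
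\begin{equation}\label{reduction}
\begin{gathered}
\cE(u+W)-\cE(u)=\dv(S-R)+F,\qquad F\text{ negligible in }\fG,\\
S=O_\fG(a'^2),\qquad\cD^jW=O_\fG\big(a(\kappa\ell)^j\big)\quad(j\ge0).
\end{gathered}
\end{equation}
Lemma \ref{Lem:general} provides a reduction with the scales of $\fF''$.

\begin{Lemma}\label{Lem:interp}
Let $(W,S)$ be a reduction of $R$ with scales $(\tau',\ell',h')$, and suppose that
\begin{equation}\label{cond}
a^2h'/h\le\theta a'^2.
\end{equation}
Then there is a reduction $(W^\sharp,S^\sharp)$ of $R$ with scales
\[
(\theta^4\kappa^4\tau',\ \theta^{9/2}\kappa^4\ell',\ \theta^{1/2}h').
\]
It satisfies $|W^\sharp-W|\lesssim a'$ and $\supp_{t,y}(W^\sharp,S^\sharp)\subset N(\supp_{t,y}(W,S,R);2h')$.
\end{Lemma}

\begin{proof}
\emph{Step 1. Interpolation.} Apply Lemma \ref{Lem:general} with $\vartheta=\theta$ to the frame $\fG$ and the stress $S$, and add the resulting field to $W$. We obtain $\hat W$, $\hat S$ and $\hat u=u+\hat W$, with $|\hat W-W|\lesssim a'$ and
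\begin{equation}\label{hat}
\cE(u+\hat W)-\cE(u)=\dv(\hat S-R)+\hat F.
\end{equation}
Put $\tau_*=\theta^2\kappa^4\tau'$ and $\ell_*=a'\tau_*$. In the frame $(\hat u;\tau_*,\ell_*,\theta\kappa^4h')$, which refines $\fG$, we have
\begin{equation}\label{hatbounds}
\hat u=\dO(a'),\quad\hat S=O(\theta a'^2),\quad\cD^j\hat W=O\big(a(\kappa\ell)^j\big),\quad\hat F\text{ negligible}.
\end{equation}

Let $y_k=kh'$ for $k\in\Z$, and write $f_k(t,x)=f(t,x,y_k)$. Fix a smooth function $\varphi:[0,1]\to[0,\pi/2]$ equal to $0$ near $0$ and to $\pi/2$ near $1$. On the layer $y_k\le y\le y_{k+1}$ set
\begin{gather*}
s=\sin^2\varphi(y/h'-k),\qquad\sigma=(\sin\varphi\cos\varphi)(y/h'-k),\\
\cI f=(1-s)f_k+sf_{k+1},\qquad\omega=\hat W_{k+1}-\hat W_k.
\end{gather*}
The function $\cI f$ is smooth across the layers, and $\cI$ commutes with $\ptl_t$, $\nabla$ and $\cD$. Let $u_*=u+\cI\hat W$. Since $\sigma^2=s(1-s)$,
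\[
\cI(\hat W\otimes\hat W)=\cI\hat W\otimes\cI\hat W+\sigma^2\omega\otimes\omega.
\]
Applying $\cI$ to \eqref{hat} therefore gives
\begin{equation}\label{star}
\cE(u_*)-\cE(u)=\dv\big(\cI\hat S-\cI R+E_*+E_*^T-\sigma^2\omega\otimes\omega\big)+\cI\hat F,
\end{equation}
where
\[
E_*=(1-s)(u-u_k)\otimes\hat W_k+s\,(u-u_{k+1})\otimes\hat W_{k+1}.
\]

\smallskip
\emph{Step 2. Estimates on a layer.} We work in the frame $\fG_*=(u_*;\tau_*,\ell_*,h')$, and let $l\in\{k,k+1\}$. For $y,y'$ in the layer we have $|u_*(t,x,y)-u(t,x,y')|\lesssim a$, and $\tau_*a\le\ell$. So the fields of $\fG_*$ at $(t,x,y)$ are bounded combinations of those of $\fF$ at $(t,x,y')$. Integrating $\ptl_yu$ and $\ptl_yR$ from $y_l$ to $y$, and using \eqref{cond}, we obtain
\begin{equation}\label{slow}
u-u_l=O_{\fG_*}(\theta a'^2/a),\qquad R-R_l=O_{\fG_*}(\theta a'^2).
\end{equation}
Note that $\theta a'^2/a\le\theta a'$.

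Since $\fG$ is admissible and $|\hat W-W|\lesssim a'$, we have $|\hat u-\hat u_l|\lesssim a'$ on the layer. Together with \eqref{slow}, this gives
\[
|\omega|+|\cI\hat W-\hat W|+|u_*-\hat u_l|\lesssim a'.
\]
In particular $\tau_*|u_*-\hat u_l|\lesssim\ell_*$. The traces at $y_l$ of the functions in \eqref{hatbounds} do not depend on $y$, and so they satisfy the bounds \eqref{hatbounds} in $\fG_*$. In this way the short vertical scale $\theta\kappa^4h'$ disappears. It follows that $\cI\hat F$ is negligible in $\fG_*$ and that
\begin{equation}\label{starbounds}
\cI\hat S,\ R-\cI R,\ E_*=O_{\fG_*}(\theta a'^2),\qquad\cD^j\cI\hat W=O_{\fG_*}\big(a(\kappa\ell)^j\big).
\end{equation}

\smallskip
\emph{Step 3. The aligned wave.} On the layer we have $u_*=p+s\omega$, where
\[
p=\hat u_k+(u-u_k),\qquad\omega=\hat u_{k+1}-\hat u_k+(u-u_{k+1})-(u-u_k).
\]
The traces $\hat u_l$ are $\dO_{\fG_*}(a')$ and independent of $y$. Hence they are $\dO(\theta a')$ in the frame $(u_*;\theta\tau_*,\theta\ell_*,h')$. By \eqref{slow}, the same is true of $p$ and $\omega$. So Lemma \ref{Lem:rankone} applies in this frame, with $\vartheta=\theta$.

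It gives $w$ and $E$ on each layer. They vanish near the ends of the layer, because $\sigma$ does, and so they are globally smooth. Put
\[
W^\sharp=\cI\hat W+w,\qquad S^\sharp=\cI\hat S+(R-\cI R)+E_*+E_*^T+E.
\]
The second admissible frame of Lemma \ref{Lem:rankone} is $(u+W^\sharp;\theta^2\tau_*,\theta^{5/2}\ell_*,\theta^{1/2}h')$. It has the stated scales and refines $\fG_*$. Now \eqref{star} and \eqref{starbounds} give \eqref{reduction}, with $\theta^{1/2}a'$ in place of $a'$. The bound on $W^\sharp-W$ follows from Step 2 and $|w|\lesssim a'$. Lemma \ref{Lem:general} and the interpolation each enlarge the support by at most $h'$.
\end{proof}

\section{Estimates of the New Velocity and Stress}\label{sec:estimates}

We now prove Lemma \ref{Lem:iter}. Here $\fF=(u;\tau,\ell,h)$ has the scales \eqref{scales}. By the restriction on $\eps$, all the scales that occur below are at least $\lambda^{-2}$. Let $N_0$ be the total number of derivatives lost in Sections \ref{sub:tang}--\ref{sub:end}. It depends only on $r,n,\eps$. Put $\delta=\lambda^{-60}$, and fix $L\ge2$ so that
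\begin{equation}\label{L}
\kappa^L\le\delta^{N_0+1}.
\end{equation}
This condition does not involve $\lambda$.

\subsection{Mollification}
Let $f_\delta$ denote the mollification of $f$ in $(t,x,y)$ at scale $\delta$. Set
\[
\tilde u=u_C+(u-u_C)_\delta,\qquad\tilde v=v_C+(v-v_C)_\delta,\qquad\tilde\fF=(\tilde u;\kappa\tau,\kappa\ell,\kappa h).
\]
The second equation of \eqref{eq:approx} is preserved. The first becomes
\begin{equation}\label{moll}
\cN(\tilde u,\tilde v)-\cN(u_C,v_C)=\dv(R_\delta+S_M)+\ptl_y(Y_\delta+Y_M),
\end{equation}
where
\begin{align*}
S_M&=\tilde u\otimes\tilde u-u_C\otimes u_C-(u\otimes u-u_C\otimes u_C)_\delta,\\
Y_M&=\tilde v\tilde u-v_Cu_C-(vu-v_Cu_C)_\delta.
\end{align*}
We claim that in the frame $\tilde\fF$, up to order $L+N_0$,
\begin{equation}\label{mollbounds}
\begin{gathered}
\tilde u=\dO(a),\qquad\tilde u,\tilde v=O(h^{-1}),\qquad R_\delta=O(a^2),\\
Y_\delta=O(\lambda^{-20}),\qquad S_M,Y_M=O(\lambda^{-48}).
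\end{gathered}
\end{equation}

Each of $\ptl_t,\nabla,\ptl_y$ is a combination of the fields $X_z$ of $\fF$ with coefficients $\lesssim\lambda^4$. So $u$ varies by less than $a$ over a distance $\delta$, and mollification preserves the bounds of order $N\le L$ up to constants. The terms $u_C-(u_C)_\delta$ and $v_C-(v_C)_\delta$ are $O_\fF(\delta)$.

For $N<L$, the mean value theorem gives $|f-f_\delta|_{\fF,N}\lesssim\delta\lambda^{10}$ when $f$ is one of $u$, $v$, $u\otimes u$, $vu$, or the same expression in $u_C,v_C$. This bounds $S_M$ and $Y_M$ to these orders. It also gives
\begin{equation}\label{mollC1}
\|\tilde u-u\|_{C^1}+\|\tilde v-v\|_{C^1}\lesssim\lambda^{-40}.
\end{equation}

For $L\le N\le L+N_0$, we put the derivatives in excess of $L$ on the mollifier. The fields $X_z$ have bounded coefficients, since $\tau|u|\le1$. So this costs at most $C\delta^{-N_0}$, while passing from $\fF$ to $\tilde\fF$ gains $\kappa^L$. By \eqref{L} the net factor is $\lesssim\delta$, and \eqref{mollbounds} follows.

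\subsection{The tangential correction}\label{sub:tang}
Apply Lemma \ref{Lem:general} with $\vartheta=\theta^r$ to $\tilde\fF$, $R_\delta$ and $\tilde\Omega=N(\Omega;\delta)$. Then apply Lemma \ref{Lem:interp} $n$ times. After $i$ applications we have a reduction of $R_\delta$ with
\[
a'=\theta^{(r+i)/2}a,\qquad\tau'=\theta^{2r+4i}\kappa^{4i+5}\tau,\qquad h'=\theta^{(3r+i)/2}\kappa^5h.
\]
Condition \eqref{cond} for the next application holds if $(3r+i)/2\ge r+i+1$, that is, if $i\le r-2$. This is the case for $i\le n-1$.

Let $(W,S)$ be the final reduction and $F$ its negligible term. By \eqref{scales}, it has $a'=\kappa a_+$, and its frame is
\[
\fG=(\tilde u+W;\ \kappa^{-2}\tau_+,\ \kappa^{-1}\ell_+,\ h_+).
\]
This frame is admissible and refines $\tilde\fF$. All estimates in the rest of this section refer to $\fG$. We have
\begin{equation}\label{Wbounds}
S=O(\kappa^2a_+^2),\qquad\cD^jW=O\big(a(\kappa^2\ell)^j\big),\qquad\nabla^j(\tilde u,\tilde v)=O\big(h^{-1}(\kappa\ell)^{-j}\big).
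\end{equation}
The applications of Lemma \ref{Lem:interp} change the field given by Lemma \ref{Lem:general} by at most $C\theta^{r/2}a$. Hence the matrix $G(t,y)=\av{W\otimes W}=O(a^2)$ satisfies
\begin{equation}\label{Gram}
G\ge\tfrac14a^2\,\mathrm{Id}\qquad\text{on }\tilde\Omega.
\end{equation}

\subsection{The vertical flux}
For a scalar $f$ and a vector field $w$ with $\av w=0$,
\[
fw=\dv(f\cR w)-\sum_{i=1}^2\ptl_if\,(\cR w)e_i.
\]
The last two terms are again of the form $fw$ with $\av w=0$. Starting from $\tilde vW$, we use this identity $j$ times. By \eqref{Wbounds} the remainder is $O(ah^{-1}\kappa^j)$. For a suitable fixed $j$ we obtain a stress $H$ with
\begin{equation}\label{vW}
\tilde vW=\dv H+F_V,\qquad H=O(a\ell/h),\qquad F_V\text{ negligible}.
\end{equation}

To remove $Y_\delta$, which is supported in $\tilde\Omega$, we add a small vertical velocity correlated with $W$. Set $c(t,y)=-G^{-1}Y_\delta$ near $\tilde\Omega$, and $c=0$ elsewhere. Let
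\[
v'=c\cdot W,\qquad u'=-\ptl_y\cD v',\qquad u_+=\tilde u+W+u',\qquad v_+=\tilde v+v'.
\]
Then $\dv u'+\ptl_yv'=0$, $\av{u'}=0$ and $\av{v'W}=Gc=-Y_\delta$. By \eqref{mollbounds}, \eqref{Wbounds} and \eqref{Gram},
\begin{equation}\label{small}
\cD^jv'=O\big(\lambda^{-18}(\kappa^2\ell)^j\big),\qquad\cD^ju'=O\big(\lambda^{-16}(\kappa^2\ell)^j\big)\qquad(j\ge0).
\end{equation}
Define
\[
Z=Y_\delta+Y_M+F_V+v'(\tilde u+W)+v_+u',\qquad Y_+=\av Z.
\]
Then $Z=O(\lambda^{-14})$. By \eqref{ibp}, \eqref{Wbounds} and \eqref{small}, the averages $\av{v'\tilde u}$ and $\av{\tilde vu'}$ are negligible. Therefore
\begin{equation}\label{Yplus}
Y_+=\av{Y_M+F_V+v'\tilde u+\tilde vu'+v'u'}=O(\lambda^{-34}).
\end{equation}

\subsection{Conclusion of the proof of Lemma \ref{Lem:iter}}\label{sub:end}
Set
\[
R_+=S+S_M+\ptl_yH-\ptl_y^2\cR W+\cR\big(F+\cE(u_+)-\cE(\tilde u+W)-\ptl_y^2u'+\ptl_yZ\big).
\]
We have $\av F=0$ by \eqref{reduction}. So the last bracket has average $\ptl_yY_+$. It follows from \eqref{reduction}, \eqref{moll} and \eqref{vW} that $(u_+,v_+,R_+,Y_+)$ solves \eqref{eq:approx}. Its support lies in $N(\Omega;Ch)$, because $\cR$ and $\cD$ act at fixed $(t,y)$.

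By \eqref{small} and Lemma \ref{Lem:transport}, the last term of $R_+$ is $O(\lambda^{-10})$. The terms $\ptl_yH$ and $\ptl_y^2\cR W$ are $O(a\ell/h_+^2)$. Since $\nu\le1/2$, we have $\tau/h^2\le\lambda^{-\eps}=\lambda^{2(1-b)}$. Since also $2-2\nu-10\eps\ge2\mu$,
\[
\frac{a\ell}{h_+^2}=a^2\,\frac\tau{h^2}\,\frac{h^2}{h_+^2}\le a^2\lambda^{(1-b)(2-2\nu-10\eps)}\le a^2\lambda^{2(1-b)\mu}=\kappa^2a_+^2.
\]
Thus, up to order $L$,
\[
u_+=\dO(\kappa a_+),\qquad u_+,v_+=O(h^{-1}),\qquad R_+=O(\kappa^2a_+^2),\qquad Y_+=O(\lambda^{-34}).
\]
The frame $(u_+;\tau_+,\ell_+,h_+)$ refines $\fG$. Each of these bounds is smaller than the one required at level $(\lambda_+,a_+)$ by a positive power of $\lambda$, which absorbs the constants for $\lambda\ge\lambda_*$.

The estimates \eqref{inc1} and \eqref{inc2} follow from \eqref{mollC1}, \eqref{Wbounds} and \eqref{small}. If $v_C$, $v$ and $Y$ vanish, then so do $\tilde v$, $c$ and $Z$. This completes the proof.\qed

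\section{Proof of the Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{Thm:main}}

\subsubsection{The parameters}
With $\rho=r/n$ we have
\[
\frac\mu{1+\mu}=\frac{\rho+1}{5\rho+9},\qquad\frac\mu\nu=\frac{\rho+1}{3\rho+1}.
\]
As $\rho$ runs from $1$ to $3$, this pair traces the curve $1/\alpha+2/\beta=11$ from $(\frac17,\frac12)$ to $(\frac16,\frac25)$. By \eqref{range} we can choose a rational $\rho\in(1,3]$ with $\alpha<\mu/(1+\mu)$ and $\beta<\mu/\nu$. We then take $\eps$ so small that
\begin{equation}\label{exponents}
\alpha b\big(1+\mu+(4n+6)\eps\big)<\mu-\eps,\qquad\beta b(\nu+5\eps)<\mu-\eps.
\end{equation}

\subsubsection{Setting up}
The average of $\cN(\underline u,\underline v)-\cN(u_C,v_C)$ is $\ptl_y\underline Y$, where
\[
\underline Y=M-\ptl_y\av{\underline u-u_C}+\av{\underline v\,\underline u-v_Cu_C}.
\]
By \eqref{hyp:M}, there is $\zeta\in C_c^\infty(\cO)$ equal to $1$ on $\supp_{t,y}(\underline u-u_C,\underline v-v_C,\underline Y)$. For large $\lambda_0$ let $\Lambda=\lfloor\lambda_0^{1/4}\rfloor$, and put
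\begin{align*}
u'&=-2\big(\underline Y^1\cos\Lambda x_2,\ \underline Y^2\cos\Lambda x_1\big)-\Lambda^{-1}\ptl_y\zeta\,(\sin\Lambda x_1,\ \sin\Lambda x_2),\\
v'&=\zeta(\cos\Lambda x_1+\cos\Lambda x_2).
\end{align*}
Then $\dv u'+\ptl_yv'=0$, $\av{u'}=0$ and $\av{v'u'}=-\underline Y$. Hence
\begin{gather*}
(u_0,v_0)=(\underline u+u',\underline v+v'),\qquad Y_0=\av{v'\underline u+\underline vu'},\\
R_0=\cR\big(\cN(u_0,v_0)-\cN(u_C,v_C)\big)
\end{gather*}
is a solution to \eqref{eq:approx} with support in $\supp\zeta$.

Every $C^N$ norm of $Y_0$ decays faster than any power of $\Lambda$. The argument of $\cR$ is a sum of boundedly many terms $f_j\,e^{i\Lambda j\cdot x}$, $j\in\Z^2$, where $\|f_0\|_{C^N}\le C_N$ and $\|f_j\|_{C^N}\le C_N\Lambda$ for $j\ne0$. Iterating \eqref{exp1} gives $\|R_0\|_{C^N}\le C_N\Lambda^N$ for $N\ge0$. The same bound holds for $u_0$ and $v_0$.

Fix $a_0\ge1$, independent of $\lambda_0$, with $|R_0|\le a_0^2$. The scales \eqref{scales} of the level $(\lambda_0,a_0)$ are $\lesssim\lambda_0^{-1/3}$. So for large $\lambda_0$ this solution has level $(\lambda_0,a_0)$.

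\subsubsection{Convergence and regularity}
Lemma \ref{Lem:iter} now gives solutions $(u_q,v_q,R_q,Y_q)$ of levels
\[
\lambda_q=\lambda_0^{b^q},\qquad a_q=a_0(\lambda_0/\lambda_q)^{\mu-\eps}\in[\lambda_q^{-1/5},a_0],
\]
together with planar fields $W_q$. Their supports lie in $N(\supp\zeta;C\sum_qh_q)$, which is a compact subset of $\cO$ for large $\lambda_0$.

By \eqref{inc1}, the sequence $(u_q,v_q)$ is bounded independently of $q$ and $\lambda_0$, and converges uniformly to a pair $(u,v)$. The convergence of $v_q$ holds in $C^1$. Since $R_q$ and $Y_q$ tend to zero uniformly, $\cN(u,v)=\cN(u_C,v_C)$ in the sense of distributions. Restoring the original $(u_C,v_C)$ outside $\cO$, we obtain a weak solution to \eqref{eq:Prandtl}.

By \eqref{inc1}, \eqref{inc2} and interpolation,
\[
[W_q]_{\alpha,\beta}\lesssim a_q\big(\ell_{q+1}^{-\alpha}+h_{q+1}^{-\beta}\big).
\]
By \eqref{exponents}, the right side is at most $C(\lambda_0)\lambda_q^{-c}$ for some $c>0$. The remaining parts of the increments are summable in $C^1$. Hence $[u-\underline u]_{\alpha,\beta}<\infty$.

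\subsubsection{Weak convergence}
Let $\lambda_0\to\infty$. Then $(u',v')\to0$ in the sense of distributions. The same holds for $W_0=\dv\cD W_0$, by \eqref{inc1}. The rest of $(u-\underline u,v-\underline v)$ is bounded by $C\sum_{q\ge1}a_q+\sum_{q\ge0}\lambda_q^{-10}$, which tends to zero. The differences $(u-\underline u,v-\underline v)$ are uniformly bounded, so they tend to zero weakly-$*$ in $L^\infty$.\qed

\subsection{Proof of Corollary \ref{Cor:shear}}
Take $(\underline u,\underline v)=(u_S+\nabla^\perp\psi,0)$, where $\psi$ is smooth, $\supp_{t,y}\psi\subset\cO$ and $\ptl_1\psi\not\equiv0$. Then $M=\underline Y=0$, and we may start the iteration with $u'=0$ and $v'=0$. By the last assertion of Lemma \ref{Lem:iter}, the resulting solutions have $v_k=0$. Since $u_k^2\rightharpoonup\ptl_1\psi$, we have $u_k^2\not\equiv0$ for large $k$. Disjoint sets $\cO$ give distinct solutions.\qed

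\subsection{Proof of Theorem \ref{Thm:rigid}}
The function $f=u^2$ has compact support and solves
\[
\ptl_tf+\dv(uf)+\ptl_y(vf)=\ptl_y^2f.
\]
Let a subscript $\delta$ now denote mollification in $x$ only. Then
\[
(\ptl_t-\ptl_y^2)f_\delta=-\dv(uf)_\delta-\ptl_y(vf)_\delta\in L^2+\ptl_yL^2.
\]
Taking the Fourier transform in $(t,y)$ shows that $\ptl_yf_\delta\in L^2$. We may therefore test the equation with $f_\delta$. Since $\dv u_\delta+\ptl_yv_\delta=0$, the integral of $f_\delta(u_\delta\cdot\nabla f_\delta+v_\delta\ptl_yf_\delta)$ vanishes. Thus
\begin{align*}
\|\ptl_yf_\delta\|_{L^2}^2&=\int\big((uf)_\delta-u_\delta f_\delta\big)\cdot\nabla f_\delta+\int\big((vf)_\delta-v_\delta f_\delta\big)\ptl_yf_\delta\\
&\le C\delta^{2\alpha}\delta^{\alpha-1}+C\delta^\alpha\|\ptl_yf_\delta\|_{L^2}.
\end{align*}
Here we used the commutator estimate $|(gf)_\delta-g_\delta f_\delta|\lesssim\delta^{\alpha+\alpha'}$ of \cite{CET}, valid for $f\in C^\alpha_x$ and $g\in C^{\alpha'}_x$, with $\alpha'=\alpha$ and with $\alpha'=0$. As $\alpha>1/3$, letting $\delta\to0$ gives $\ptl_yf=0$. Hence $f=0$.

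In particular, the pair $(\underline u,\underline v)$ in the proof of Corollary \ref{Cor:shear} has no approximating sequence as in Theorem \ref{Thm:main} when $\alpha>1/3$.\qed

\appendix
\section{Transport Estimates}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{Lem:transport}]
Fix $z$ and write $X_z=(X_0,X_1,X_2,X_3)$. Then
\[
\tau D_t=X_0+g^1X_1+g^2X_2,\qquad g=\frac\tau\ell\,(u-u(z)).
\]
We have $g(z)=0$, and by admissibility all $X_z$-derivatives of $g$ are bounded at $z$. By the product rule, $D_t$ maps $\dO_\fF(A)$ to $O_\fF(A/\tau)$.

Let $X'$ be a monomial in $X_1,X_2,X_3$. At the point $z$, the difference $(\tau D_t)^iX'f-X_0^iX'f$ is a bounded combination of derivatives $X_z^\gamma f$ with fewer than $i$ factors $X_0$ and no higher total order. By induction on $i$, the statement $f=O_\fF(A)$ is equivalent, order by order, to the bounds $|(\tau D_t)^iX'f|\lesssim A$.

The operators $X'$ commute with $\cD$ and with averaging. So it suffices to estimate $(\tau D_t)^i\cD f$ and $(\tau D_t)^i\av f$. Both operators have the form $\int_{\T^2}K(x-x')f(x')\,dx'$, where $|\nabla^jK(x)|\lesssim|x|^{-1-j}$. Let $D_t'$ denote the material derivative in the variables $(t,x')$, and put $\mathbb D=\ptl_t+u(x)\cdot\nabla_x+u(x')\cdot\nabla_{x'}$, so that $\mathbb Df(x')=D_t'f(x')$. Changing variables by the flow of $u$ at fixed $y$ gives
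\[
D_t\int\Psi(x,x')\,dx'=\int\big(\mathbb D+\dv u(x')\big)\Psi(x,x')\,dx'.
\]
Applying $\mathbb D$ to $K(x-x')$ a total of $i$ times produces terms in which $\nabla^jK(x-x')$ is contracted with $j$ differences
\[
D_t^{i_l}u(x)-D_t^{i_l}u(x'),\qquad\sum_{l=1}^j(i_l+1)=i.
\]
By the first paragraph, $|\nabla D_t^{i}u|+|D_t^i\dv u|\lesssim\tau^{-i-1}$. So each such term is bounded by $C\tau^{-i}|x-x'|^{-1}$, which is integrable on $\T^2$. This justifies the differentiation and proves the required bounds.
\end{proof}

\end{document}
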